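# Short proofs of the Hytönen–Rosén trace and approximation theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hytönen and Rosén proved that $L^p(\mathbb R^n)$ is the trace space of the functions on the half-space whose gradient has Carleson functional in $L^p$. We give a one-page proof in which the extension is an explicit series of mollifications. It needs no stopping time, square function, weight or approximability theorem. We then derive their two approximability theorems, for dyadic martingales and for solutions of elliptic equations, from one elementary lemma. For solutions, this also improves the constant to $O(1/\varepsilon)$.

## 1. Introduction

### Notation

Let $n\ge1$, $1<p<\infty$ and $\mathbb H=\{(t,x):t>0,\ x\in\mathbb R^n\}$. We write $\langle v\rangle_E$ for the average of $v$ over $E$, and $M$ for the Hardy–Littlewood maximal operator over cubes. A cube $Q\subset\mathbb R^n$ has side length $\ell(Q)$, concentric dilates $cQ$, and open Carleson box $\widehat Q=(0,\ell(Q))\times\operatorname{int}Q$. For a measure $\mu$ and a function $u$ on $\mathbb H$, put
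$$
C\mu(x)=\sup_{Q\ni x}\frac{|\mu|(\widehat Q)}{|Q|},\qquad
N_\alpha u(x)=\operatorname*{ess\,sup}_{|y-x|<\alpha t}|u(t,y)|,\qquad N=N_1 .
$$
For fixed $c_0>1$ and $c_1>0$, let $W(t,x)=\{(s,y):c_0^{-1}<s/t<c_0,\ |y-x|<c_1t\}$.

Let $\mathcal D$ be a system of half-open dyadic cubes, and let $Q'$ denote the parent of $Q\in\mathcal D$. Put
$$
T_Q=(0,\ell(Q)]\times Q,\qquad W_Q=(\ell(Q)/2,\ell(Q)]\times Q .
$$
The sets $W_Q$ partition $\mathbb H$. The operators $M_{\mathcal D}$ and $C_{\mathcal D}$ use dyadic cubes only, and $N_{\mathcal D}u(x)=\sup_{x\in Q\in\mathcal D}\sup_{W_Q}|u|$.

Constants in $\lesssim$ may depend on $n,p,c_0,c_1$, apertures and ellipticity, but never on $\varepsilon$.

### The theorems

The main theorem of Hytönen and Rosén is the following [HR, Theorem 1.1].

**Theorem 1.**

**(a)** *Let $u\in BV_{\rm loc}(\mathbb H)$ satisfy $C(\nabla u)\in L^p$, and suppose $\langle|u|\rangle_{W(t,x)}\to0$ as $t\to\infty$ for every $x$. Then $\gamma u(x)=\lim_{t\to0}\langle u\rangle_{W(t,x)}$ exists for almost every $x$, and $\|\gamma u\|_p\lesssim\|C(\nabla u)\|_p$.*

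**(b)** *Every $g\in L^p(\mathbb R^n)$ equals $\gamma u$ for such a function $u\in C^\infty(\mathbb H)$, with*
$$\|C(\nabla u)\|_p+\|Nu\|_p\lesssim\|g\|_p .$$
*At every Lebesgue point $x$ of $g$, and for every $\alpha<\infty$, we have $u(t,y)\to g(x)$ as $t\to0$ with $|y-x|<\alpha t$.*

They also proved two approximation theorems [HR, Theorems 1.2 and 1.3]. We state the second with our improved constant.

**Theorem 2.** *Let $g\in L^p(\mathbb R^n)$, let $u=\langle g\rangle_Q$ on each $W_Q$, and let $0<\varepsilon<1$. There is a function $f$, constant on each $W_Q$, such that*
$$
N_{\mathcal D}(f-u)\le\varepsilon M_{\mathcal D}g,\qquad C_{\mathcal D}(\nabla f)\lesssim\varepsilon^{-1}M_{\mathcal D}(M_{\mathcal D}g),
$$
$$
\|N(f-u)\|_p\le\varepsilon\|g\|_p,\qquad \|C(\nabla f)\|_p\lesssim\varepsilon^{-1}\|g\|_p .
$$
*For every aperture, $f$ has a non-tangential limit $f(0,x)$ almost everywhere, and $\|f(0,\cdot)-g\|_p\le\varepsilon\|g\|_p$.*

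**Theorem 3.** *Let $A(x)$ be a bounded, measurable, uniformly elliptic real $(1+n)\times(1+n)$ matrix, independent of $t$ and not necessarily symmetric. Let $u$ be a real weak solution of $\operatorname{div}A\nabla u=0$ in $\mathbb H$ with $Nu\in L^p$, and let $0<\varepsilon<1$. There is $f\in BV_{\rm loc}(\mathbb H)$ such that*
$$
\|N(f-u)\|_p\le\varepsilon\|Nu\|_p,\qquad \|C(\nabla f)\|_p\lesssim\varepsilon^{-1}\|Nu\|_p .
$$
*Moreover, $N_{\mathcal D}(f-u)\le\varepsilon N_bu$ and $C_{\mathcal D}(\nabla f)\lesssim\varepsilon^{-1}M_{\mathcal D}(N_bu)$, for an aperture $b$ depending only on $n$ and ellipticity.*

### Previous proofs

The endpoint theory, for BMO data and bounded solutions, is due to Varopoulos [V], Garnett [Gar], Dahlberg [D], Kenig–Koch–Pipher–Toro [KKPT] and Hofmann–Kenig–Mayboroda–Pipher [HKMP].

In [HR], Theorem 1(b) is obtained by iterating Theorem 2 and then mollifying. Theorem 2 rests on a weighted inequality for a stopped square function. That argument uses a Calderón–Zygmund decomposition, a good-$\lambda$ inequality and the $A_\infty$ property of $(M_{\mathcal D}g)^{-1}$. The only other proof of the $L^p$ extension theorem that I know is by Mourgoglou and Zacharopoulos [MZ]. It covers rough domains, and also proceeds by stopping times, approximability and iteration.

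Theorem 3 is proved in [HR] by a separate construction, starting from two estimates of [HKMP]. It uses two nested stopping times, three Carleson packing estimates and a covering lemma on a thinned dyadic grid. The authors note that their constant is worse than $1/\varepsilon$. Hofmann and Tapiola [HT] adapted the method to harmonic functions outside uniformly rectifiable sets, with constant $O(\varepsilon^{-2})$.

### What is new

1. **Theorem 1(b) needs no approximability theorem.** Its proof in §2 uses only mollification and the maximal theorem. It also gives the pointwise bound $Nu\lesssim Mg$. Section 2 is independent of the later sections.
2. **Theorems 2 and 3 follow from one lemma** (§3), which has one stopping time and uses no weights or covering lemma. For martingales, its hypotheses follow from orthogonality. For solutions, they follow from the same two estimates of [HKMP] that [HR] takes as input.
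3. **The constant in Theorem 3 is $O(1/\varepsilon)$**, the same order as in the martingale case.

Several ideas are borrowed. Placing successive approximations of $g$ in very thin layers is Gagliardo's device for the trace of $W^{1,1}$ [Gag]; see also [Mi, Ma]. A single thin layer is used in [MZ], together with an approximant, for Lipschitz data. The proof of Theorem 1(a) is essentially that of [HR], and is included for completeness. The stopping rule in §3 is from [HR]. The correction on Whitney boxes of large oscillation goes back to [Gar]. The function in (11) is a version of the regularised distance of David and Semmes [DS].

## 2. Proof of Theorem 1

### The extension

The Poisson and dyadic extensions show the features of $g$ of size $r$ at height $r$. We introduce them at a much smaller height, where their horizontal gradient costs very little.

Fix $\phi\in C_c^\infty(B(0,1))$ with $\phi\ge0$ and $\int\phi=1$, and let $\phi_r=r^{-n}\phi(\cdot/r)$. Choose $r_1>r_2>\dots\to0$ so that $g_k=\phi_{r_k}*g$ satisfies $\|g_k-g\|_p\le2^{-k}\|g\|_p$. Put
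$$g_0=0,\qquad h_k=g_k-g_{k-1},\qquad t_k=2^{-k}r_k .$$
By the triangle inequality and Young's inequality,
$$
\|h_k\|_p\le3\cdot2^{-k}\|g\|_p,\qquad t_k\|\nabla h_k\|_p\le2\|\nabla\phi\|_1\,2^{-k}\|g\|_p .
$$
Hence $G=\sum_{k\ge1}(|h_k|+t_k|\nabla h_k|)$ satisfies $\|G\|_p\lesssim\|g\|_p$.

Let $\chi$ be smooth and non-increasing, with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. Define
$$
u(t,x)=\sum_{k\ge1}\chi(t/t_k)\,h_k(x). \tag{1}
$$
The sum is locally finite in $\mathbb H$, so $u$ is smooth. It vanishes for $t\ge t_1$, which gives the decay at infinity.

*The Carleson estimate.* On $(0,\infty)$, the function $\chi(\cdot/t_k)$ has total variation $1$ and integral at most $t_k$. Therefore
$$\int_0^\infty|\nabla u(t,x)|\,dt\le G(x).$$
Averaging over cubes gives $C(\nabla u)\le MG$, so $\|C(\nabla u)\|_p\lesssim\|g\|_p$.

*Non-tangential behaviour.* Let $t_{k+1}\le t\le t_k$. Since $t_{j+1}\le t_j/2$ for all $j$, the sum (1) telescopes to
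$$u(t,y)=\big(1-\chi(t/t_k)\big)g_{k-1}(y)+\chi(t/t_k)\,g_k(y).$$
For $1\le j\le k$ we have $t\le r_j$. So if $|y-x|<\alpha t$, then for any constant $c$,
$$
|g_j(y)-c|\le\|\phi\|_\infty\, r_j^{-n}\int_{B(x,(1+\alpha)r_j)}|g-c| .
$$
Taking $c=0$ gives $N_\alpha u\lesssim Mg$. Now let $x$ be a Lebesgue point and take $c=g(x)$. As $t\to0$ we have $k\to\infty$, so $u(t,y)\to g(x)$ in the cone. Since $W(t,x)$ lies in the cone of aperture $c_0c_1$, also $\gamma u(x)=g(x)$. This proves (b). ∎

### The trace

Let $\mu=|\nabla u|$ and $\alpha=2c_0c_1$, and put
$$\mathcal A(x)=\iint_{|y-x|<\alpha s}s^{-n}\,d\mu(s,y).$$
We first prove the Coifman–Meyer–Stein inequality [CMS]
$$\|\mathcal A\|_p\lesssim\|C\mu\|_p. \tag{2}$$
Let $h\ge0$ with $\|h\|_{p'}=1$. If $(s,y)\in W_Q$, then $s^{-n}\int_{B(y,\alpha s)}h\lesssim\inf_QMh$.

Fix $\lambda>0$. The dyadic cubes with $\inf_QMh>\lambda$ lie in the set $\{Mh>\lambda\}$, which has finite measure. So they are contained in disjoint maximal such cubes $P$, and each $P$ satisfies
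$$\sum_{Q\subseteq P}\mu(W_Q)\le\mu(\widehat{2P})\le2^n\int_PC\mu .$$
By Fubini's theorem,
$$
\int\mathcal Ah\lesssim\sum_{Q\in\mathcal D}\mu(W_Q)\inf_QMh\lesssim\int_0^\infty\!\!\int_{\{Mh>\lambda\}}C\mu\,dx\,d\lambda=\int C\mu\cdot Mh\lesssim\|C\mu\|_p .
$$
This proves (2).

Fix $x$ and let $w(t)=\langle u\rangle_{W(t,x)}$. This is the average of $u(ts,x+ty)$ over $(s,y)\in W(1,0)$. For smooth $u$, differentiating in $t$ gives
$$
|w(\tau)-w(\sigma)|\lesssim\int_\sigma^\tau\mu\big(\overline{W(t,x)}\big)\frac{dt}{t^{n+1}},\qquad0<\sigma<\tau .
$$
The inequality extends to $u\in BV_{\rm loc}$ by mollification.

If $(s,y)\in\overline{W(t,x)}$, then $t\ge s/c_0$ and $|y-x|<\alpha s$. So the same integral over $(0,\infty)$ is $\lesssim\mathcal A(x)$. Wherever $\mathcal A(x)<\infty$, the limit $\gamma u(x)=w(0+)$ therefore exists. Since $w(\tau)\to0$ as $\tau\to\infty$, we get $|\gamma u|\lesssim\mathcal A$. Now (2) proves (a). ∎

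## 3. A lemma on the dyadic tree

From now on, $P,Q,R,S$ denote dyadic cubes. If $\mathcal R$ is a family of pairwise disjoint cubes strictly contained in $S$, let
$$\mathcal T(S,\mathcal R)=\{Q:\ R\subsetneq Q\subseteq S\text{ for some }R\in\mathcal R\}.$$

**Lemma 4.** *Let $u_Q$, $m_Q$ and $\beta_Q\ge0$ be real numbers indexed by $\mathcal D$. Assume that $|u_Q|\le m_Q$, and that $m_Q\le m_R$ whenever $R\subseteq Q$. Put $m(x)=\sup_{Q\ni x}m_Q$. Suppose that, for some $K\ge1$,*
$$
\sum_{R\in\mathcal R}|u_R-u_S|^2|R|\le K\sum_{Q\in\mathcal T(S,\mathcal R)}\beta_Q^2|Q| \tag{H1}
$$
*for all $S$ and all finite families $\mathcal R$ as above, and*
$$
\sum_{Q\subseteq P,\ m_Q\le\lambda}\beta_Q^2|Q|\le K\lambda^2|P| \tag{H2}
$$
*for all $P$ and $\lambda>0$.*

*Then for $0<\varepsilon<1$ there are numbers $f_Q$ with $|f_Q|\le m_Q$ and $|f_Q-u_Q|\le\varepsilon m_Q$ such that, for all $P$,*
$$
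\sum_{Q\subsetneq P}|f_Q-f_{Q'}|\,|Q|+\sum_{Q\subseteq P,\ \beta_Q>\varepsilon m_Q}\beta_Q|Q|\le\frac{24K^2}{\varepsilon}\int_Pm. \tag{3}
$$

*Proof.* By monotone convergence, (H1) also holds for infinite families.

Fix an integer $j$, and set $f_Q=u_Q$ when $\ell(Q)\ge2^j$. Continue downwards as follows. If $|u_Q-f_{Q'}|>\varepsilon m_Q$, call $Q$ a *jump* and set $f_Q=u_Q$. Otherwise set $f_Q=f_{Q'}$. Then $|f_Q|\le m_Q$ and $|f_Q-u_Q|\le\varepsilon m_Q$ for all $Q$.

It suffices to prove (3) when $\ell(P)<2^j$. Indeed, we can then let $j\to\infty$ along a diagonal subsequence on which every $f_Q$ converges, and apply Fatou's lemma.

Only jumps contribute to the first sum in (3). A cube with $m_Q=0$ is not a jump, and it has $\beta_Q=0$ by (H2). We sort the other cubes by the size of $m_Q$. For $\lambda\in2^{\mathbb Z}$, let
$$
\mathcal G_\lambda=\{Q\subseteq P:\lambda<m_Q\le2\lambda\},\qquad E_\lambda=\{x\in P:m(x)>\lambda\}.
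$$
Every cube of $\mathcal G_\lambda$ lies in $E_\lambda$. By monotonicity, a cube lying between two cubes of $\mathcal G_\lambda$ is also in $\mathcal G_\lambda$. Applying (H2) to the maximal cubes of $\mathcal G_\lambda$ gives
$$
\sum_{Q\in\mathcal G_\lambda}\beta_Q^2|Q|\le4K\lambda^2|E_\lambda|. \tag{4}
$$
The contribution of $\mathcal G_\lambda$ to (3) has three parts.

*The second sum.* Here $\beta_Q\le\beta_Q^2/(\varepsilon\lambda)$. By (4), the contribution is at most $4K\varepsilon^{-1}\lambda|E_\lambda|$.

*Jumps that are maximal among the jumps in $\mathcal G_\lambda$.* These are disjoint and satisfy $|f_R-f_{R'}|\le2m_R\le4\lambda$. They contribute at most $4\lambda|E_\lambda|$.

*The other jumps $R\in\mathcal G_\lambda$.* Let $S$ be the smallest jump strictly containing $R$. Then $S\in\mathcal G_\lambda$ and
$$|f_R-f_{R'}|=|u_R-u_S|>\varepsilon\lambda .$$
The cubes $R$ attached in this way to a given $S$ form a disjoint family $\mathcal R_S$. Each $Q\in\mathcal T(S,\mathcal R_S)$ belongs to $\mathcal G_\lambda$, and $S$ is the smallest jump containing $Q$. So the families $\mathcal T(S,\mathcal R_S)$ are disjoint for different $S$. By (H1) and (4), the contribution is at most
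$$
\frac1{\varepsilon\lambda}\sum_S\sum_{R\in\mathcal R_S}|u_R-u_S|^2|R|\le\frac K{\varepsilon\lambda}\sum_{Q\in\mathcal G_\lambda}\beta_Q^2|Q|\le\frac{4K^2}\varepsilon\lambda|E_\lambda| .
$$

Adding the three parts and using $\sum_{\lambda\in2^{\mathbb Z}}\lambda|E_\lambda|\le2\int_Pm$ proves (3). ∎

### From numbers to functions

Write $\operatorname{Var}v=|\nabla v|(\mathbb H)$. With $f_Q$ as in the lemma, let $\Phi=\sum_Qf_Q1_{W_Q}$. Telescoping gives the locally finite expansion
$$
1_{T_P}\Phi=f_P1_{T_P}+\sum_{Q\subsetneq P}(f_Q-f_{Q'})1_{T_Q}. \tag{5}
$$
We have $\operatorname{Var}1_{T_Q}=(2n+1)|Q|$ and $|f_P||P|\le\int_Pm$. So (3) bounds the vertical and horizontal variation at once:
$$
\operatorname{Var}(1_{T_P}\Phi)\lesssim K^2\varepsilon^{-1}\int_Pm. \tag{6}
$$

In both applications we will have $m\in L^p$, and we will find $f$ such that, for all $P$,
$$
\sup_{W_P}|f-u|\le\varepsilon m_P,\qquad\operatorname{Var}(1_{T_P}f)\lesssim\varepsilon^{-1}\int_Pm. \tag{7}
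$$
These two bounds imply $f\in BV_{\rm loc}(\mathbb H)$ and
$$
\begin{aligned}
N_{\mathcal D}(f-u)&\le\varepsilon m,&\qquad C_{\mathcal D}(\nabla f)&\lesssim\varepsilon^{-1}M_{\mathcal D}m,\\
N(f-u)&\lesssim\varepsilon Mm,&\qquad C(\nabla f)&\lesssim\varepsilon^{-1}Mm .
\end{aligned}\tag{8}
$$
The first line is immediate. If $(t,y)\in W_P$ and $|y-x|<t$, then $x\in3P$, so $m_P\le\langle m\rangle_P\le3^nMm(x)$. This gives the bound for $N$.

For the last bound, cover the interior of an arbitrary cube $I$ by at most $2^n$ dyadic cubes $P_i\subset5I$ of a common side length in $[\ell(I),2\ell(I))$. On the open set $\widehat I$ we have $f=\sum_i1_{T_{P_i}}f$. Hence $|\nabla f|(\widehat I)\lesssim\varepsilon^{-1}\int_{5I}m$, as required.

## 4. Proof of Theorem 2

Take $u_Q=\langle g\rangle_Q$ and $m_Q=\sup_{P\supseteq Q}\langle|g|\rangle_P$, so that $m=M_{\mathcal D}g$. The martingale differences
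$$\Delta_Q=\sum_{R:\,R'=Q}(u_R-u_Q)1_R$$
are pairwise orthogonal in $L^2$. Define $\beta_Q$ by $\beta_Q^2|Q|=\|\Delta_Q\|_2^2$.

*Proof of (H1).* The sum $\sum_{Q\in\mathcal T(S,\mathcal R)}\Delta_Q$ equals $u_R-u_S$ on each $R\in\mathcal R$. Orthogonality gives (H1) with constant $1$.

*Proof of (H2).* Sum $\Delta_Q$ over the cubes $Q\subseteq P$ with $m_Q\le\lambda$ and $\ell(Q)\ge\delta>0$, assuming there are any. The sum vanishes outside $P$. At each point of $P$ it telescopes to $u_R-u_P$ for some $R$ with $m_{R'}\le\lambda$. It is therefore bounded by $(2^n+1)\lambda$. Use orthogonality and let $\delta\to0$.

By Lemma 4 and (6), the function $f=\Phi$ satisfies (7), and hence (8).

*Boundary limits.* Fix an aperture $\alpha$. By (3), each function
$$\sigma_P=\sum_{Q\subsetneq P}|f_Q-f_{Q'}|\,1_{(1+2\alpha)Q}$$
is integrable. So almost every $x$ lies on the boundary of no dyadic cube and has $\sigma_P(x)<\infty$ for all $P$. For such $x$, we have $\sigma_P(x)\to0$ as $P$ shrinks to $x$, because $\sigma_P(x)$ is bounded by a tail of a convergent series.

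Fix $P\ni x$. If $|y-x|<\alpha t$ and $t$ is small, then $(t,y)\in T_P$. Also, $(t,y)\in T_Q$ implies $x\in(1+2\alpha)Q$. So (5) gives $|f(t,y)-f_P|\le\sigma_P(x)$. By Cauchy's criterion, the non-tangential limit $f(0,x)$ exists. Since $u(t,x)\to g(x)$ almost everywhere, $|f(0,\cdot)-g|\le\varepsilon M_{\mathcal D}g$ almost everywhere.

The norm estimates now follow from the maximal theorem, after replacing $\varepsilon$ by a small fixed multiple of itself. ∎

## 5. Proof of Theorem 3

### The elliptic input

Besides the De Giorgi–Nash–Moser interior estimates, we use two published estimates. They are the same two that are quoted in [HR, §6].

Let $\psi\ge0$ be Lipschitz with constant at most $4$, and let $\Omega_\psi=\{(t,x):t>\psi(x)\}$. Let $v$ be a bounded weak solution in $\Omega_\psi$. For any cube $I\subset\mathbb R^n$, put $D=\widehat I\cap\Omega_\psi$. Then
$$
\iint_D|\nabla v|^2\,(t-\psi(x))\,dt\,dx\lesssim|I|\sup_{\Omega_\psi}|v|^2. \tag{9}
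$$
If moreover $\psi\le\ell(I)/8$, then
$$
\int_{\frac18I}|v(\psi(x),x)|^2dx\lesssim\iint_D|\nabla v|^2\,(t-\psi(x))\,dt\,dx+|I|\sup_{D\cap\{t>\kappa\ell(I)\}}|v|^2, \tag{10}
$$
where $\kappa\in(0,\frac12)$ depends only on $n$ and ellipticity.

Estimate (9) is [HKMP, Corollary 1.10] applied to $v(t+\psi(x),x)$, which solves an equation of the same class. Estimate (10) is the local estimate in [HKMP, Corollary 1.17] with $\theta=1/8$. The supremum there is over a subset of $D$ at distance $\gtrsim\ell(I)$ from $\partial D$, and we have only enlarged that set. Both are stated for $n\ge2$, and the case $n=1$ follows by adding a dummy variable. We use neither the approximability theorem nor the $A_\infty$ theorem of [HKMP].

### The data for Lemma 4

We take $u$ continuous. Since $|u(t,y)|\le\langle Nu\rangle_{B(y,t)}$, the function $u$ is bounded on $\{t\ge\delta\}$ for every $\delta>0$. The same inequality gives $N_bu\lesssim M(Nu)$, so $\|N_bu\|_p\lesssim\|Nu\|_p$. We choose $b=36\sqrt n/\kappa$.

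For a cube $Q$ with $\ell=\ell(Q)$, let
$$
U_Q=[\kappa\ell,8\ell]\times\overline{8Q},\qquad U_Q^*=(\kappa\ell/2,9\ell)\times\operatorname{int}(9Q).
$$
Then $\overline{W_Q}\subset U_Q\subset U_Q^*$, and the sets $U_Q^*$ have bounded overlap. Define
$$
u_Q=\langle u(\ell,\cdot)\rangle_{\frac12Q},\qquad m_Q=\inf_QN_bu,\qquad\beta_Q^2=\frac{c_*}{|Q|}\iint_{U_Q^*}|\nabla u|^2\,t\,dt\,dx .
$$
By Moser's local boundedness estimate and Poincaré's inequality, we can fix $c_*\ge1$, depending only on $n$ and ellipticity, so that $\operatorname{osc}_{U_Q}u\le\beta_Q$. In particular,
$$|u-u_Q|\le\beta_Q\quad\text{on }U_Q .$$
The definitions give $|u_Q|\le m_Q$, $m_Q\le m_R$ for $R\subseteq Q$, and $m\le N_bu$.

### Proof of (H1)

Let $\mathcal R$ be finite and non-empty, and write $\mathcal T=\mathcal T(S,\mathcal R)$. Note that $S\in\mathcal T$. Define
$$
\psi(x)=\min\Big\{\ell(S),\ \min_{R\in\mathcal R}\big(\ell(R)+4\operatorname{dist}(x,R)\big)\Big\}. \tag{11}
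$$
This function is $4$-Lipschitz and has a positive infimum, so $u$ is bounded in $\Omega_\psi$. It has two further properties.

**(i)** *For each $R\in\mathcal R$, we have $\psi=\ell(R)$ on $\frac12R$.* Indeed, every other cube of $\mathcal R$ is at distance at least $\ell(R)/4$ from $\frac12R$.

**(ii)** *The set $D=\widehat{8S}\cap\Omega_\psi$ is covered by the sets $U_Q$, $Q\in\mathcal T$.* Let $(t,x)\in D$. If $t\ge\ell(S)$, then $(t,x)\in U_S$. Otherwise $\ell(R)+4\operatorname{dist}(x,R)<t$ for some $R\in\mathcal R$. Let $Q$ be the ancestor of $R$ with $t\le\ell(Q)<2t$. Then $R\subsetneq Q\subseteq S$ and $\operatorname{dist}(x,Q)<\ell(Q)/4$. So $Q\in\mathcal T$ and $(t,x)\in U_Q$.

Now apply, in turn, Jensen's inequality with (i), estimate (10) with $v=u-u_S$ and $I=8S$, and (ii):
$$
\begin{aligned}
\sum_{R\in\mathcal R}|u_R-u_S|^2|R|&\le2^n\int_S|u(\psi(x),x)-u_S|^2dx\\
&\lesssim\iint_D|\nabla u|^2\,t\,dt\,dx+|S|\sup_{U_S}|u-u_S|^2\\
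&\lesssim\sum_{Q\in\mathcal T}\beta_Q^2|Q| .
\end{aligned}
$$

### Proof of (H2)

The set $Z=\{N_bu<2\lambda\}$ is non-empty because $N_bu\in L^p$. This time put $\psi(x)=b^{-1}\operatorname{dist}(x,Z)$. Then $|u|\le2\lambda$ on $\Omega_\psi$.

Suppose $Q\subseteq P$ and $m_Q\le\lambda$. Then $Q$ meets $Z$, so for $(t,x)\in U_Q^*$,
$$\psi(x)\le9\sqrt n\,\ell(Q)/b=\kappa\ell(Q)/4<t/2 .$$
Thus $U_Q^*\subset\widehat{9P}\cap\Omega_\psi$, and $t\le2(t-\psi(x))$ on $U_Q^*$. Bounded overlap and (9) give
$$
\sum_{Q\subseteq P,\ m_Q\le\lambda}\beta_Q^2|Q|\lesssim\iint_{\widehat{9P}\cap\Omega_\psi}|\nabla u|^2(t-\psi(x))\,dt\,dx\lesssim\lambda^2|P| .
$$

### The approximant

Lemma 4 now applies, with $K$ depending only on $n$ and ellipticity. With $\Phi$ as in §3, set
$$
f=\Phi+\sum_{Q:\ \beta_Q>\varepsilon m_Q}(u-u_Q)1_{W_Q}.
$$
If $\beta_Q>\varepsilon m_Q$, then $f-u=f_Q-u_Q$ on $W_Q$. Otherwise $|f-u|\le|f_Q-u_Q|+\beta_Q$ on $W_Q$. In both cases $|f-u|\le2\varepsilon m_Q$ there.

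By the Cauchy–Schwarz inequality and the oscillation bound,
$$
\operatorname{Var}\big((u-u_Q)1_{W_Q}\big)\le\iint_{W_Q}|\nabla u|+\int_{\partial W_Q}|u-u_Q|\,d\mathcal H^n\lesssim\beta_Q|Q| .
$$
So (6) and the second sum in (3) give $\operatorname{Var}(1_{T_P}f)\lesssim\varepsilon^{-1}\int_Pm$.

Thus (7), and hence (8), holds with $2\varepsilon$ in place of $\varepsilon$. Recall that $m\le N_bu$ and $\|N_bu\|_p\lesssim\|Nu\|_p$. Theorem 3 follows from the maximal theorem, after replacing $\varepsilon$ by a small fixed multiple of itself. ∎
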